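\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sampling projections of nearly minimal norm]{Sampling projections of nearly minimal norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
We determine how closely a projection based on $m$ function values can approach the minimal projection onto an $n$-dimensional space of bounded functions. Let the minimal projection have norm at most $\lambda$, and let $m=n^{1+\delta}$ with $0<\delta<1$ and $1/\delta\notin\N$. The worst-case answer is asymptotically equal to $\lambda^{\lceil 1/\delta\rceil}$ when $\lambda$ is large but below a small power of $n$. Up to logarithms, $n^2$ samples always suffice to match the minimal projection and can be necessary, whereas $\lambda^2n$ random samples match it in expectation. With $\mathcal O(n)$ samples, a norm of size $n^{1/2-\eps}$ can be unavoidable even if $\lambda$ is polylogarithmic in $n$.
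\end{abstract}

\maketitle

\section{Introduction}

The \emph{projection constant} $\lambda(V_n)$ of an $n$-dimensional subspace $V_n$ of $B(D)$, the bounded complex functions on a set $D$ with the sup-norm, is the infimum of $\|P\|$ over all linear projections $P$ of $B(D)$ onto $V_n$. Its role in approximation comes from the Lebesgue inequality
\begin{equation}\label{eq:Lebesgue}
 \|f-Pf\|_\infty\,\le\,(1+\|P\|)\,\dist(f,V_n),\qquad f\in B(D).
\end{equation}
Kadets and Snobar~\cite{KS} proved that $\lambda(V_n)\le\sqrt n$.

If $f$ can only be accessed through its values, then $P$ has to be a \emph{sampling projection}, $Pf=\sum_{i\le m}f(x_i)\varphi_i$ with nodes $x_i\in D$ and $\varphi_i\in V_n$. We write $\lambda_m(V_n)$ for the infimum of the norms of such projections with at most $m$ nodes. Krieg, Pozharska, M.~Ullrich and T.~Ullrich~\cite{KPUU} obtained the sampling version
\begin{equation}\label{eq:KPUU}
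 \lambda_{2n}(V_n)\,\le\, C\sqrt n
\end{equation}
of the Kadets--Snobar theorem.

This compares sampling with arbitrary information on the worst spaces only. The spaces used in computations are usually far better. For instance, $\lambda(V_n)$ is at most a power of $\log n$ for trigonometric polynomials with frequencies in a cube or a dyadic hyperbolic cross of fixed dimension. One would like to know how much information is needed for a nearly minimal projection onto a \emph{given} space. In particular, can $\sqrt n$ be replaced by $\lambda(V_n)$ in \eqref{eq:KPUU}? If not, what is the price? These questions concern the function
\[
 \Lambda(n,m,\lambda)\,:=\,\sup\big\{\lambda_m(V_n)\colon\ \dim V_n=n,\ \lambda(V_n)\le\lambda\big\},
\]
where $D$ varies as well. Our main result is the following asymptotic law.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$ with $1/\delta\notin\N$, and put $k=\lceil1/\delta\rceil$. There is some $a>0$ such that, for $m=\lfloor n^{1+\delta}\rfloor$ and $n\to\infty$,
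\[
 (1-o(1))\,(\lambda-1)^k\;\le\;1+\Lambda(n,m,\lambda)\;\le\;(1+o(1))\,(\lambda+1)^k
\]
holds uniformly in $2\le\lambda\le n^a$. In particular, $\Lambda(n,m,\lambda)/\lambda^k\to1$ if also $\lambda\to\infty$ in this range.
\end{theorem}

The price of sampling is therefore a staircase: one more factor $\lambda$ is lost whenever $m$ falls below one of the thresholds $n^2,n^{3/2},n^{4/3},\dots$. The two halves of Theorem~\ref{thm:main} have non-asymptotic forms. The upper bound needs no assumption on $\lambda(V_n)$.

\begin{theorem}\label{thm:upper}
For every set $D$, every $n$-dimensional $V_n\subset B(D)$, all $k\in\N$ and $0<\eps\le1$, there is a sampling projection $A$ onto $V_n$ with at most $C\eps^{-2}n^{1+1/k}\log(2n)$ nodes and
\[
 1+\|A\|\,\le\,\big(1+(1+\eps)\,\lambda(V_n)\big)^k.
\]
\end{theorem}

Throughout, $C$ denotes positive absolute constants. For $k=1$ we get $\|A\|\le(1+\eps)\lambda(V_n)$.

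The lower bound already holds for the \emph{discretization} of the uniform norm. Let $\kappa_m(V_n)$ be the infimum of all $\kappa$ for which some $X\subset D$ with $|X|\le m$ satisfies
\[
 \|f\|_\infty\,\le\,\kappa\,\max_{x\in X}|f(x)|,\qquad f\in V_n.
\]
If $P$ is a sampling projection with node set $X$, then $f=P(f1_X)$ on $V_n$. Hence $\kappa_m(V_n)\le\lambda_m(V_n)$.

\begin{theorem}\label{thm:lower}
Let $n\in\N$, $\lambda\ge2$ and $0<\eps<1$. On a set of $n^2$ points there is an $n$-dimensional space $V_n$ with $\lambda(V_n)\le\lambda$, at Banach--Mazur distance at most $\lambda$ from $\ell_\infty^n$, such that
\[
 1+\kappa_m(V_n)\,\ge\,\big((1-\eps)(\lambda-1)\big)^k
\]
for all integers $k\ge2$ and $m\ge n$ with
\begin{equation}\label{eq:cond}
 \big(C\eps^{-4}\lambda^2\log^2(2n)\big)^{k+1}\Big(\frac mn\Big)^{k-1}\,\le\, n.
\end{equation}
\end{theorem}

Three consequences are proved in Section~\ref{sec:OR}.
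\begin{itemize}
\item The bound \eqref{eq:KPUU} is nearly attained by spaces with polylogarithmic projection constant. So the factor $\sqrt n$ has a cause that is independent of the Kadets--Snobar theorem.
\item Even for bounded $\lambda(V_n)$, no bound of the form $f(\lambda(V_n))$ is possible with $\mathcal O(n)$ samples.
\item The lower bound applies to all deterministic algorithms, including adaptive and nonlinear ones.
\end{itemize}

Randomization removes the staircase.

\begin{theorem}\label{thm:random}
For every set $D$, every $n$-dimensional $V_n\subset B(D)$ and $0<\eps\le1$, there is a random sampling projection $A$ onto $V_n$ with at most
\[
 C\,\lambda(V_n)^2\,n\log(2n)\,\big(\log(2n)+\eps^{-2}\big)
\]
nodes such that $\E\|Af\|_\infty\le(1+\eps)\,\lambda(V_n)\,\|f\|_\infty$ for every $f\in B(D)$.
\end{theorem}

Here $A$ takes finitely many values, each an exact projection. Since $\E A$ is a projection too, the constant $\lambda(V_n)$ cannot be lowered.

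\medskip

For the upper bounds, we replace a minimal projection by a random quadrature of it. The error of this quadrature need not be small in the uniform operator norm, but it is small in a suitable $L_2$-norm. We start from a least-squares projection as in \cite{KPUU} and correct the residual $k$ times. Each correction costs a factor of about $1+\lambda$ in the sup-norm and gains a factor of about $\sqrt{m/n}$ relative to that in $L_2$. After $k$ steps, this gain pays for the factor $\sqrt n$ between the two norms. For the lower bound we use an expander on which a dual correction process can be run for $k$ steps, whatever the nodes are.

The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:density} provides two changes of density.
\item Section~\ref{sec:disc} treats the random discretization of a projection.
\item Section~\ref{sec:upper} proves Theorems~\ref{thm:upper} and~\ref{thm:random}.
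\item Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
\item Section~\ref{sec:OR} derives Theorem~\ref{thm:main} and the applications.
\end{itemize}

\begin{remark}[Discretization of the uniform norm]
The known bounds that hold for all spaces depend on $n$ and $m$ alone. Besides \eqref{eq:KPUU}, we mention $\lambda_n(V_n)\le n+1$ from \cite{Novak} and $\kappa_{9^n}(V_n)\le2$ from \cite{KKT}. For unit balls of reproducing kernel Hilbert spaces, Neumayer and Ullrich~\cite{NU} showed that constant oversampling loses only a constant against the Gelfand widths.

The closest work concerns hyperbolic cross polynomials. Kashin and Temlyakov~\cite{KT} showed that a bounded discretization constant requires $n^{1+c}$ points there. Dai and Prymak~\cite{DP} recently obtained upper bounds for these spaces. They pass from an empirical $L_2$-estimate to the uniform norm by means of a polynomial in an averaging operator. Our passage between the two norms is related to theirs, but it needs no commuting conditional expectations or other structure of $V_n$.
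\end{remark}

\begin{remark}[Origin of the tools]
The densities in Section~\ref{sec:density} come from Kiefer and Wolfowitz~\cite{KW}, Johnson and Jones~\cite{JJ}, and Lewis~\cite{Lewis}. Parts (a) and (b) of Proposition~\ref{prop:disc} are variants of Talagrand's embedding theorem for subspaces of $L_1$ \cite{Tal}, and part (c) rests on Rudelson's inequality~\cite{Rud}. Johnson and Schechtman~\cite{JS} used such sampling to compute summing norms with few vectors. Residual correction with fresh samples is familiar from randomized $L_2$-approximation~\cite{WW}. In Section~\ref{sec:lower} we borrow the use of private neighbours from expander codes~\cite{SS}, and the closure operation from proof complexity~\cite{AR}.
\end{remark}

\begin{remark}[What is left open]
We do not determine $\Lambda(n,m,\lambda)$ for all $\lambda$ up to $\sqrt n$, nor for bounded $\lambda$ and $m=\mathcal O(n)$. We also do not know whether the factor $\lambda(V_n)^2$ is needed in Theorem~\ref{thm:random}. The finite-dimensional $P_\lambda$ problem is not solved here; see Remark~\ref{rem:Plambda} for what does follow.
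\end{remark}

\section{On changes of density}\label{sec:density}

We begin by reducing the upper bounds to finite sets.

\begin{lemma}\label{lem:finite}
For every $\eta>0$ there is a finite set $D_0\subset D$ such that the restriction $R\colon B(D)\to B(D_0)$ is injective on $V_n$, its inverse $J\colon RV_n\to V_n$ has norm at most $1+\eta$, and $\lambda(RV_n)\le(1+\eta)\lambda(V_n)$.
\end{lemma}

\begin{proof}
The unit sphere of $V_n$ is compact. Choosing a nearly maximal point for each element of a fine net gives $D_0$ with $\|J\|\le1+\eta$. Apply the Hahn--Banach theorem to each functional $g\mapsto(Jg)(x)$, $x\in D$. This extends $J$ to $\widetilde J\colon B(D_0)\to B(D)$ with the same norm. If $P$ is a projection onto $V_n$, then $RP\widetilde J$ is a projection onto $RV_n$.
\end{proof}

If $A$ is a sampling projection onto $RV_n$, then $JAR$ is one onto $V_n$ with the same nodes, and $\|JARf\|_\infty\le(1+\eta)\|ARf\|_\infty$. We may choose $\eta$ after $k$ and $\eps$. Hence Theorems~\ref{thm:upper} and~\ref{thm:random} follow from their versions for finite sets, applied with $\eps/2$.

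Until the end of Section~\ref{sec:upper}, the set $D$ is finite and $P$ is a projection onto $V_n$ of minimal norm $\lambda=\lambda(V_n)\ge1$. We view $P$ as a matrix with rows $p_x\in\C^D$, so that
\[
 Pf(x)=\sum_{y\in D}p_x(y)f(y),\qquad \lambda=\max_{x\in D}\|p_x\|_1 .
\]
For a measure $\mu$ on $D$ we abbreviate $\|\cdot\|_\mu=\|\cdot\|_{L_2(\mu)}$. We use two facts in the form given in \cite[Sections~2 and~3]{KPUU}.
\begin{itemize}
\item There is a probability measure $\mu_*$ on $D$ with $\|f\|_\infty\le\sqrt n\,\|f\|_{\mu_*}$ on $V_n$, see \cite{KW}.
\item For each probability measure $\mu$ on $D$ there are $x_1,\dots,x_{2n}\in D$ with $\|f\|_\mu\le57\,\big(\frac1{2n}\sum_i|f(x_i)|^2\big)^{1/2}$ on $V_n$, see \cite{BSU}.
\end{itemize}

\begin{lemma}\label{lem:mu}
There are a probability measure $\mu$ on $D$ with full support and a sampling projection $Q$ onto $V_n$ with at most $2n$ nodes such that, for all $f\in V_n$ and $h\in B(D)$,
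\[
 \|f\|_\infty\le2\sqrt n\,\|f\|_\mu,\qquad
 \|Ph\|_\mu\le\sqrt2\,\lambda\,\|h\|_\mu,\qquad
 \|Qh\|_\mu\le57\,\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\mu_0$ be the average of $\mu_*$ and the uniform distribution, written as a row vector. The matrix $M=(|p_x(y)|/\lambda)_{x,y}$ has row sums at most one. So the measure $\widetilde\mu=\sum_{j\ge0}2^{-j}\mu_0M^j$ has mass between $1$ and $2$, and $\widetilde\mu M\le2\widetilde\mu$. Let $\mu$ be its normalization.

Then $\mu$ has full support and $\mu\ge\mu_*/4$, which gives the first inequality. By Cauchy--Schwarz, $|Ph|^2\le\lambda^2M|h|^2$ pointwise. Integrating against $\mu$ gives the second one.

Finally, take the $2n$ points from above for this $\mu$, and let $Q$ be the least-squares projection for these points. It does not increase the discrete $\ell_2$-seminorm, and the third inequality follows.
\end{proof}

The second density belongs to the row space $W=\operatorname{span}\{p_x\colon x\in D\}$, which has dimension $n$. We include the short proof of Lewis' lemma~\cite{Lewis}, since our scalars are complex.

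\begin{lemma}\label{lem:Lewis}
There are a probability measure $\nu$ on $D$ and an orthonormal system $u_1,\dots,u_n$ in $L_2(\nu)$ such that $\sum_j|u_j|^2\le n$ on $D$ and
\[
 W=\big\{\nu\phi\colon\ \phi\in\operatorname{span}\{u_1,\dots,u_n\}\big\}.
\]
\end{lemma}

\begin{proof}
Arrange a basis of $W$ into a map $G_0\colon D\to\C^n$. Maximize $|\det T|$ over all matrices with $\sum_y\|TG_0(y)\|_2=1$, and put $G=TG_0$ for a maximizer. For Hermitian $H$, the function
\[
 t\,\mapsto\,\log\det(I+tH)-n\log\sum_y\|(I+tH)G(y)\|_2
\]
has a local maximum at $0$. Its derivative vanishes there for every $H$, which means that $n\sum_yG(y)G(y)^*/\|G(y)\|_2=I$, the sum being over $G(y)\ne0$. Put $\nu(y)=\|G(y)\|_2$ and $(u_j(y))_j=\sqrt n\,G(y)/\nu(y)$, with $u_j(y)=0$ where $G(y)=0$.
\end{proof}

\section{Discretization of a projection via random sampling}\label{sec:disc}

Let $P^*$ be the adjoint of $P$ in $L_2(\mu)$. The space $U=V_n+P^*(\C^D)$ has dimension $d\le2n$. Choose an $L_2(\mu)$-orthonormal basis $b_1,\dots,b_d$ of $U$ and define the probability measures
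\[
 \omega=\frac1d\sum_{j=1}^d|b_j|^2\,\mu
 \qquad\text{and}\qquad
 \varrho=\frac{\mu+\nu+\omega}3 .
\]
Draw $y_1,\dots,y_m$ independently from $\varrho$ and put
\[
 w(y)=\frac{\#\{i\colon y_i=y\}}{m\,\varrho(y)},\qquad P_wh=P(wh).
\]
The operator $P_w$ maps into $V_n$ and only uses the values $h(y_i)$. In general, it is not a projection.

\begin{prop}\label{prop:disc}
There is an absolute constant $C_1\ge1$ with the following property. If $\theta:=\sqrt{n\log(2n)/m}\le1$, then
\begin{enumerate}
\item[(a)] $\E\|P_wh-Ph\|_\infty\le C_1\theta\lambda\,\|h\|_\infty$ for each fixed $h\in B(D)$,
\item[(b)] $\E\,(\|P_w\|-\lambda)_+\le C_1\theta\lambda$,
\item[(c)] $\E\sup\{\|f-P_wf\|_\mu\colon f\in V_n,\ \|f\|_\mu\le1\}\le C_1\theta\lambda$.
\end{enumerate}
\end{prop}

We need the scalar and the matrix Bernstein inequality in the following forms, see \cite[Chapter~2]{BLM} and \cite[Section~1.6]{Tropp}. For i.i.d.\ complex $Y_i$ with $|Y_i|\le b$ and $\E|Y_i|^2\le v$, and for $q\ge2$,
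\begin{equation}\label{eq:Bernstein}
 \Big(\E\Big|\frac1m\sum_{i=1}^m(Y_i-\E Y_i)\Big|^q\Big)^{1/q}\le C\Big(\sqrt{\frac{qv}m}+\frac{qb}m\Big).
\end{equation}
For i.i.d.\ $z_i\in\C^d$ with $\E z_iz_i^*=I$ and $\|z_i\|_2^2\le b$,
\begin{equation}\label{eq:matrix}
 \E\Big\|\frac1m\sum_{i=1}^mz_iz_i^*-I\Big\|_{2\to2}\le C\Big(\sqrt{\frac{b\log(2d)}m}+\frac{b\log(2d)}m\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
\emph{Step 1.} Let $W_1=\{g\in W\colon\|g\|_1\le1\}$. We claim that, if the pairs $(y_i,\xi_i)$ are i.i.d.\ with $|\xi_i|\le1$, then
\begin{equation}\label{eq:claim}
 \E\sup_{g\in W_1}\bigg|\frac1m\sum_{i=1}^m\frac{\xi_i\,g(y_i)}{\varrho(y_i)}-\E\,\frac{\xi_1\,g(y_1)}{\varrho(y_1)}\bigg|\,\le\,C\theta .
\end{equation}
The kernel $K(x,y)=\sum_j\overline{u_j(x)}u_j(y)$ satisfies
\[
 |K(x,y)|\le n,\qquad \sum_y\nu(y)|K(x,y)|^2\le n .
\]
Write $g\in W_1$ as $g=\nu\phi$ according to Lemma~\ref{lem:Lewis}. Then $\|\phi\|_{L_1(\nu)}\le1$ and $\phi(y)=\sum_x\nu(x)\phi(x)K(x,y)$, so $\|\phi\|_\infty\le n$. With $q=2+\log n$ and its conjugate exponent $q'$, we get $\|\phi\|_{L_{q'}(\nu)}\le n^{1/q}\le e$.

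The expression inside the modulus in \eqref{eq:claim} equals $\sum_x\nu(x)\phi(x)Z(x)$, where
\[
 Z(x)=\frac1m\sum_{i=1}^m\big(Y_i(x)-\E Y_i(x)\big),\qquad
 Y_i(x)=\xi_i\,\frac{\nu(y_i)}{\varrho(y_i)}\,K(x,y_i).
\]
By H\"older's inequality, the supremum is at most $e\|Z\|_{L_q(\nu)}$. Since $\nu\le3\varrho$, we have $|Y_i(x)|\le3n$ and $\E|Y_i(x)|^2\le3n$. Now \eqref{eq:Bernstein} gives $(\E|Z(x)|^q)^{1/q}\le C\theta$ for every $x$, and \eqref{eq:claim} follows from Jensen's inequality.

\medskip

\emph{Step 2.} All rows $p_x/\lambda$ lie in $W_1$. Thus (a) is \eqref{eq:claim} with $\xi_i=h(y_i)/\|h\|_\infty$.

For (b), observe that $\|P_w\|=\max_x\frac1m\sum_i|p_x(y_i)|/\varrho(y_i)$. By symmetrization with independent random signs $\xi_i$,
\begin{align*}
 \frac{\E(\|P_w\|-\lambda)_+}\lambda
 \,&\le\,\E\sup_{g\in W_1}\bigg|\frac1m\sum_i\frac{|g(y_i)|}{\varrho(y_i)}-\|g\|_1\bigg|\\
 &\le\,2\,\E\sup_{g\in W_1}\bigg|\frac1m\sum_i\frac{\xi_i\,|g(y_i)|}{\varrho(y_i)}\bigg| .
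\end{align*}
We have $|z|=\frac14\int_0^{2\pi}|\operatorname{Re}(e^{it}z)|\,dt$, and $W_1$ is invariant under multiplication by $e^{it}$. So we may replace $|g|$ by $|\operatorname{Re}g|$ at the cost of a factor $\pi/2$. The contraction principle \cite[Theorem~4.12]{LT} then replaces $|\operatorname{Re}g|$ by $\operatorname{Re}g$ at the cost of a factor $2$. Another application of \eqref{eq:claim} proves (b).

\medskip

\emph{Step 3.} The vectors $z_i=\sqrt{\mu(y_i)/\varrho(y_i)}\,(b_j(y_i))_{j\le d}$ satisfy $\E z_iz_i^*=I$ and $\|z_i\|_2^2\le3d\le6n$. Let $\gamma$ be the spectral norm of $\frac1m\sum_iz_iz_i^*-I$. By \eqref{eq:matrix}, $\E\gamma\le C\theta$. For $f\in V_n$ and $h\in\C^D$, both $f$ and $P^*h$ belong to $U$. Therefore
\begin{align*}
 |\langle P_wf-f,h\rangle_\mu|\,&=\,|\langle(w-1)f,P^*h\rangle_\mu|\\
 &\le\,\gamma\,\|f\|_\mu\|P^*h\|_\mu\,\le\,\sqrt2\,\lambda\,\gamma\,\|f\|_\mu\|h\|_\mu
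\end{align*}
by Lemma~\ref{lem:mu}. This proves (c).
\end{proof}

\section{Sampling projections by residual correction}\label{sec:upper}

Both upper bounds use the iteration
\begin{equation}\label{eq:iteration}
 A_0=Q,\qquad A_j=A_{j-1}+P_{w_j}(I-A_{j-1}).
\end{equation}
By induction, $A_j$ maps into $V_n$, is the identity on $V_n$, and only uses the nodes of $Q$ and of $P_{w_1},\dots,P_{w_j}$. So it is a sampling projection. In the deterministic case, all steps use the same weights.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m$ be the least integer for which
\[
 3C_1\theta\,\le\,\frac{\eps}{228}\,n^{-1/(2k)}.
\]
Then $m+2n\le C\eps^{-2}n^{1+1/k}\log(2n)$. By Markov's inequality and Proposition~\ref{prop:disc}\,(b) and (c), there is a realization $w$ with
\[
 \|P_w\|\le\Big(1+\frac\eps2\Big)\lambda
 \quad\text{and}\quad
 \|(I-P_w)f\|_\mu\le\frac{\eps\lambda}{228}\,n^{-1/(2k)}\,\|f\|_\mu,\quad f\in V_n .
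\]
Take $w_1=\dots=w_k=w$ in \eqref{eq:iteration}. Then $I-A_k=(I-P_w)^k(I-Q)$, that is,
\[
 A_k\,=\,\big[I-(I-P_w)^k\big]+(I-P_w)^kQ .
\]
By the binomial formula, the first term has norm at most $(1+\|P_w\|)^k-1$. For the second term, note that $V_n$ is invariant under $I-P_w$. So Lemma~\ref{lem:mu} gives, for $\|h\|_\infty\le1$,
\[
 \|(I-P_w)^kQh\|_\infty\,\le\,2\sqrt n\,\Big(\frac{\eps\lambda}{228}\Big)^kn^{-1/2}\cdot57\,\le\,\Big(\frac{\eps\lambda}2\Big)^k .
\]
Consequently,
\[
 1+\|A_k\|\,\le\,\Big(1+\lambda+\frac{\eps\lambda}2\Big)^k+\Big(\frac{\eps\lambda}2\Big)^k\,\le\,\big(1+(1+\eps)\lambda\big)^k. \qedhere
\]
\end{proof}

In the randomized case, each step uses new nodes. The residual is then independent of the current sample, and Proposition~\ref{prop:disc}\,(a) applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $w_1,w_2,\dots$ be independent, where $w_j$ is built from $m_j$ points, and let $\theta_j=\sqrt{n\log(2n)/m_j}$. Fix $f\in B(D)$ and put
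\[
 \beta=\|f-Pf\|_\infty,\qquad \alpha_j=\E\|A_jf-Pf\|_\infty .
\]
Lemma~\ref{lem:mu} yields $\alpha_0=\|Q(f-Pf)\|_\infty\le114\sqrt n\,\beta$. Since $PA_{j-1}=A_{j-1}$, we have
\[
 A_jf-Pf=(P_{w_j}-P)(f-A_{j-1}f).
\]
Conditioning on $w_1,\dots,w_{j-1}$, we obtain
\[
 \alpha_j\,\le\,C_1\theta_j\lambda\,(\beta+\alpha_{j-1}).
\]

Let $r=\lceil\log_2(114\sqrt n)\rceil$. For $j\le r$, choose $m_j$ minimal with $C_1\theta_j\lambda\le1/2$. Then $\alpha_j-\beta\le(\alpha_{j-1}-\beta)/2$, and hence $\alpha_r\le2\beta$. Choose $m_{r+1}$ minimal with $C_1\theta_{r+1}\lambda\le\eps/6$. This gives
\[
 \alpha_{r+1}\,\le\,\eps\beta/2\,\le\,\eps\lambda\|f\|_\infty,
\]
because $\beta\le2\lambda\|f\|_\infty$. Thus $A=A_{r+1}$ satisfies $\E\|Af\|_\infty\le(1+\eps)\lambda\|f\|_\infty$. It does not depend on $f$, and it has at most $2n+m_1+\dots+m_{r+1}$ nodes, which is the claimed number.
\end{proof}

\section{Spaces without small norming sets}\label{sec:lower}

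We turn to Theorem~\ref{thm:lower}. Write $[n]=\{1,\dots,n\}$ and $L=\lambda-1\ge1$, and fix the parameters
\[
 t=\lceil3\log_2n\rceil,\quad \ell=2\lceil4/\eps\rceil,\quad T=\lceil L\rceil\,t,\quad s=\ell\,T,\quad \Gamma=45\,\ell^2s^2 .
\]
Then $s$ is even, $t\le T$ and $Lt/s\le1/\ell$. With a suitable $C$, condition \eqref{eq:cond} implies
\begin{equation}\label{eq:cond2}
 \Gamma^{k+1}(m/n)^{k-1}\le n .
\end{equation}
We may assume that \eqref{eq:cond} holds for some $k\ge2$ and $m\ge n$, since otherwise any isometric copy of $\ell_\infty^n$ will do. In particular, $n\ge2$ and $n\ge\Gamma^3$.

\subsection{The space}
Let $D=[n]^2$. We call the elements of $D$ \emph{nodes} and those of $[n]$ \emph{indices}. Let $\sigma_{v,j}$, for $v\in[n]$ and $j\in[s]$, be permutations of $[n]$, to be chosen below. A node $x=(v,i)$ has the \emph{head} $v$ and the \emph{tail entries} $\tau_j(x)=\sigma_{v,j}(i)$, $j\in[s]$. We say that $x$ \emph{involves} these indices. For $a\in\C^n$, define
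\[
 f_a(x)\,=\,a_v+\frac Ls\sum_{j=1}^s(-1)^j\,a_{\tau_j(x)},\qquad x=(v,i),
\]
and put $V_n=\{f_a\colon a\in\C^n\}$.

Since the $\sigma_{v,j}$ are permutations and $s$ is even, the tails cancel on average:
\[
 \frac1n\sum_{i=1}^nf_a(v,i)=a_v .
\]
It follows that $\|a\|_\infty\le\|f_a\|_\infty\le\lambda\|a\|_\infty$. So $V_n$ has dimension $n$ and is at distance at most $\lambda$ from $\ell_\infty^n$. Moreover, the map $h\mapsto f_a$ with $a_v=\frac1n\sum_ih(v,i)$ is a projection onto $V_n$ of norm at most $\lambda$.

\subsection{Expansion and closure}
For $S\subset D$, let $N(S)$ be the set of all tail entries of nodes in $S$. For $r\in\{t,T\}$, put
\[
 n_r=\Big\lfloor\frac{rn}{11s^2}\Big\rfloor\,\ge\,\frac{rn}{22s^2}.
\]

\begin{lemma}\label{lem:expansion}
The permutations can be chosen such that, for both $r\in\{t,T\}$,
\[
 |N(S)|\ge(s-r)\,|S|\qquad\text{for all }S\subset D\text{ with }|S|\le n_r .
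\]
\end{lemma}

\begin{proof}
Choose them independently and uniformly. Fix $S$ with $1\le|S|=z\le n_r$, and note that $z\le n/2$. Reveal the $sz$ tail entries one at a time. Given the earlier ones, each entry is uniform on a set of at least $n-z\ge n/2$ indices. So it repeats an earlier entry with conditional probability at most $2sz/n$. The probability of at least $rz$ repetitions is therefore at most
\[
 \binom{sz}{rz}\Big(\frac{2sz}n\Big)^{rz}\le\Big(\frac{2e\,s^2z}{rn}\Big)^{rz}\le2^{-rz}\le n^{-3z}.
\]
There are at most $n^{2z}$ sets of size $z$, and $2\sum_{z\ge1}n^{-z}<1$.
\end{proof}

We fix such permutations. They do not depend on $m$ or $k$.

\begin{lemma}\label{lem:closure}
Let $r\in\{t,T\}$ and $B_0\subset[n]$ with $|B_0|<r\,n_r$. Then there are sets $B_0\subset B\subset[n]$ and $Z\subset D$ with $|Z|<n_r$ such that
\begin{enumerate}
\item[(i)] the nodes in $Z$ only involve indices from $B$,
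\item[(ii)] each $x\notin Z$ has fewer than $3r$ values of $j$ with $\tau_j(x)\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $B=B_0$ and $Z=\emptyset$. As long as some node violates (ii), add it to $Z$ and add all indices it involves to $B$. This preserves (i) and enlarges $B$ by at most $s-3r+1$ elements. If the process reached $|Z|=n_r$, Lemma~\ref{lem:expansion} would give
\[
 (s-r)\,n_r\,\le\,|N(Z)|\,\le\,|B|\,\le\,|B_0|+(s-3r+1)\,n_r .
\]
This means $|B_0|\ge(2r-1)n_r\ge r\,n_r$, a contradiction. So the process stops earlier.
\end{proof}

\subsection{A function that is small on the samples}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ and $m$ satisfy \eqref{eq:cond2}, and let $X\subset D$ with $|X|\le m$.

\medskip

\emph{Step 1.} We first discard the indices that $X$ observes too often. Put $\Delta=44\,\ell^2s\,m/n$, and let $B_0$ be the set of indices involved in more than $\Delta$ nodes of $X$. Then
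\[
 |B_0|\,\le\,\frac{(s+1)m}\Delta\,<\,\frac n{22\,\ell^2}\,\le\,T\,n_T .
\]
Let $B$ and $Z_0$ be the sets given by Lemma~\ref{lem:closure} with $r=T$. Call a node \emph{regular} if it is not in $Z_0$. Then:
\begin{itemize}
\item a regular node has fewer than $3T$ values of $j$ with $\tau_j(x)\in B$;
\item an index outside $B$ is involved only in regular nodes, and in at most $\Delta$ nodes of $X$.
\end{itemize}
We have $|Z_0|\le n$, and $m\le n^2/\Gamma^3$ by \eqref{eq:cond2}. So there is a regular node $x_0\notin X$.

\medskip

\emph{Step 2.} Let $h\in B(D)$ be supported in a set $S$ of regular nodes with $|S|\le n/(22s^3)$. We show that there is a vector $a$ with at most $s|S|$ nonzero entries, all outside $B$, such that
\begin{equation}\label{eq:step}
 \|h-f_a\|_\infty\le q\,\|h\|_\infty,\qquad\text{where}\quad q=\frac{\ell+3}{(\ell-4)L}.
\end{equation}
We have $|N(S)|\le s|S|<t\,n_t$. Apply Lemma~\ref{lem:closure} with $r=t$ to the set $N(S)$. This gives $Z\subset D$ with $|Z|<n_t$ such that each $x\notin Z$ has fewer than $3t$ values of $j$ with $\tau_j(x)\in N(S)$. In particular, $S\subset Z$.

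Every $Z'\subset Z$ satisfies $|N(Z')|\ge(s-t)|Z'|$ by Lemma~\ref{lem:expansion}. Apply Hall's marriage theorem to $s-t$ copies of each node of $Z$. We obtain sets $J(x)\subset[s]$ of size $s-t$ such that the indices
\[
 \tau_j(x),\qquad x\in Z,\ j\in J(x),
\]
are pairwise distinct. For $x\in S$, let $J'(x)=\{j\in J(x)\colon\tau_j(x)\notin B\}$. Since $x$ is regular, $|J'(x)|\ge s-t-3T\ge(1-4/\ell)\,s$. Define
\[
 a_{\tau_j(x)}\,=\,(-1)^j\,\frac{s\,h(x)}{L\,|J'(x)|},\qquad x\in S,\ j\in J'(x),
\]
and let all other entries of $a$ be zero. Then $a$ is supported in $N(S)\setminus B$, and
\[
 \|a\|_\infty\,\le\,\frac{\ell}{(\ell-4)L}\,\|h\|_\infty .
\]

If $x\in Z$, the terms with $j\in J(x)$ contribute exactly $h(x)$ to $f_a(x)$. This includes the case $x\in Z\setminus S$, where they all vanish. What remains is the head term and $t$ tail terms. If $x\notin Z$, then $h(x)=0$, and fewer than $3t$ tail terms of $f_a(x)$ are nonzero. In both cases,
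\[
 |h(x)-f_a(x)|\,\le\,\Big(1+\frac{3Lt}s\Big)\|a\|_\infty\,\le\,\frac{\ell+3}\ell\,\|a\|_\infty,
\]
which proves \eqref{eq:step}.

\medskip

\emph{Step 3.} Put $X^+=X\cup\{x_0\}$, $S_0=\{x_0\}$ and $h_0=1_{\{x_0\}}$. Suppose that $i<k$ and that $h_i$ is supported in a set $S_i\ni x_0$ of regular nodes with $|S_i|\le(\Gamma m/n)^i$. By \eqref{eq:cond2},
\[
 |S_i|\,\le\,n/\Gamma^2\,\le\,n/(22s^3).
\]
So Step~2 applies to $h_i$ and gives a vector $a^{(i)}$. Define
\[
 h_{i+1}=(h_i-f_{a^{(i)}})\,1_{X^+}.
\]
Let $S_{i+1}$ consist of $S_i$ and all nodes of $X$ that involve an index in the support of $a^{(i)}$. Then $h_{i+1}$ is supported in $S_{i+1}$. By Step~1, these nodes are regular and
\[
 |S_{i+1}|\,\le\,(1+s\Delta)\,|S_i|\,\le\,(\Gamma m/n)^{i+1}.
\]
Hence the construction continues up to $h_k$, and $\|h_k\|_\infty\le q^k$.

The function $f=\sum_{i<k}f_{a^{(i)}}\in V_n$ satisfies $f=h_0-h_k$ on $X^+$. Therefore
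\[
 \max_{x\in X}|f(x)|\le q^k\qquad\text{and}\qquad|f(x_0)|\ge1-q^k .
\]
Every discretization constant $\kappa$ of $X$ thus satisfies $1+\kappa\ge q^{-k}$. Finally, $q^{-1}=\big(1-\frac7{\ell+3}\big)L\ge(1-\eps)(\lambda-1)$.
\end{proof}

\section{Implications for sampling recovery}\label{sec:OR}

\subsection{Polynomial and linear oversampling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $k\ge2$ and $1/k<\delta<1/(k-1)$. Choose $a>0$ with $2a(k+1)+\delta(k-1)<1$, and fix $0<\eps<1$. For large $n$, the number $m=\lfloor n^{1+\delta}\rfloor$ exceeds the number of nodes in Theorem~\ref{thm:upper}. It also satisfies \eqref{eq:cond} for all $2\le\lambda\le n^a$. Since $\kappa_m\le\lambda_m$, we get
\[
 (1-\eps)^k(\lambda-1)^k\,\le\,1+\Lambda(n,m,\lambda)\,\le\,(1+\eps)^k(\lambda+1)^k .
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

For linear oversampling, the number of correction steps grows with $n$.

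\begin{cor}\label{cor:linear}
Fix an integer $K\ge1$ and let $n\to\infty$.
\begin{enumerate}
\item For every $b>0$ there are spaces with $\lambda(V_n)\le(\log n)^b$ and
\[
 \lambda_{Kn}(V_n)\,\ge\,\kappa_{Kn}(V_n)\,\ge\, n^{\frac b{2b+2}-o(1)} .
\]
\item For every $\lambda>2$ there are $c>0$ and spaces with $\lambda(V_n)\le\lambda$ and
\[
 \lambda_{Kn}(V_n)\,\ge\,\kappa_{Kn}(V_n)\,\ge\,\exp\Big(\frac{c\,\log n}{\log\log n}\Big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Theta=C\eps^{-4}\lambda^2\log^2(2n)$ be the base in \eqref{eq:cond}. We apply Theorem~\ref{thm:lower} with $m=Kn$ and $k=\lfloor\log n/\log(K\Theta)\rfloor-1$.

In the first case, take $\lambda=(\log n)^b$ and $\eps=1/2$. Then
\[
 \log(K\Theta)=(2b+2+o(1))\log\log n,\qquad\log\frac{\lambda-1}2=(b+o(1))\log\log n .
\]
In the second case, fix $\eps$ with $(1-\eps)(\lambda-1)>1$. Then $\log(K\Theta)=(2+o(1))\log\log n$. Both claims follow.
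\end{proof}

As $b$ grows, the exponent in the first part approaches the value $1/2$ from \eqref{eq:KPUU}.

\subsection{Deterministic vs.\ randomized sampling}

For $F\subset B(D)$, let $g_m(F)$ be the infimum of the worst-case uniform errors of deterministic algorithms that use at most $m$ function values. Adaption and nonlinear reconstruction are allowed. Let $g_m^{\rm lin}(F)$ be the same quantity for linear algorithms with fixed nodes. Let $g_m^{\rm ran}(F)$ be its analogue for randomized algorithms, with error $\sup_{f\in F}\E\|f-Af\|_\infty$.

\begin{cor}\label{cor:recovery}
Let $V_n\subset B(D)$ be $n$-dimensional with $\lambda(V_n)\le\lambda$, and let
\[
 F=\{f\in B(D)\colon\dist(f,V_n)\le1\}.
\]
For $k\in\N$ and $0<\eps\le1$, we have
\begin{align*}
 g_m^{\rm lin}(F)&\le\big(1+(1+\eps)\lambda\big)^k&&\text{if } m\ge C\eps^{-2}n^{1+1/k}\log(2n),\\
 g_m^{\rm ran}(F)&\le1+(1+\eps)\lambda&&\text{if } m\ge C\eps^{-2}\lambda^2n\log^2(2n).
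\end{align*}
Moreover, $g_m(F)\ge\kappa_m(V_n)$ whenever $\kappa_m(V_n)>1$.
\end{cor}

\begin{proof}
A projection $A$ onto $V_n$ satisfies $f-Af=(f-g)-A(f-g)$ for all $g\in V_n$. So the upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:random}.

For the lower bound, let $X$ be the set of nodes that a given algorithm queries when all answers are zero. For any $1<\kappa<\kappa_m(V_n)$ there is $g\in V_n$ with $|g|\le1$ on $X$ and $\|g\|_\infty>\kappa$. The two functions $\pm g\,1_{D\setminus X}$ belong to $F$, have norm $\|g\|_\infty$, and lead to the same output. Thus the error is at least $\kappa$.
\end{proof}

Take, for example, the spaces of Theorem~\ref{thm:lower} with $\lambda=6$ and $\eps=1/10$. For the convex and symmetric class $F$, a randomized algorithm achieves the error $13$ with $\mathcal O(n\log^2n)$ samples. By the case $k=2$ of that theorem, every deterministic algorithm with error below $19$ needs at least $cn^2/\log^6n$ samples. So the threshold $n^2$ in Theorem~\ref{thm:upper} cannot be lowered by more than logarithmic factors, whatever reconstruction is used.

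\begin{remark}[The finite-dimensional $P_\lambda$ problem]\label{rem:Plambda}
This problem asks whether an $n$-dimensional normed space $E$ with projection constant $\lambda$ is isomorphic to $\ell_\infty^n$ with a constant that depends only on $\lambda$, see \cite{Bourgain,Zippin}. Without a bound on $\lambda$, the distance is $\mathcal O(n^{2/3})$ by Friedland, Naor and Youssef~\cite{FNY}.

Embed $E$ isometrically into some $B(D)$ and apply Theorem~\ref{thm:upper} with $\eps=1$. A sampling projection with $m$ nodes factors the identity of $E$ through $\ell_\infty^m$. For $n\ge2$ and $k=\lceil\sqrt{\log n}\,\rceil$, we obtain such a factorization with
\[
 m\le n\,e^{C\sqrt{\log n}}\qquad\text{and constant at most}\quad(1+2\lambda)^{\lceil\sqrt{\log n}\,\rceil}.
\]
For fixed $\lambda$, both the dimension ratio and the constant are $n^{o(1)}$. Corollary~\ref{cor:linear} shows that selecting $\mathcal O(n)$ point evaluations cannot give a bounded constant in general. Our examples are themselves close to $\ell_\infty^n$, so they do not refute the conjectured answer.
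\end{remark}

\end{document}
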